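\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\epsenz}{\varepsilon_{\rm \scriptscriptstyle ENZ}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{\bf\Large Transverse Magnetic ENZ Resonators:\\ A Short Proof of Existence and Analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a cylindrical cavity in which a dielectric core is enclosed by an epsilon-near-zero (ENZ) shell. Its transverse magnetic resonances are the Neumann eigenfunctions of $-\nabla\cdot\eps_\delta^{-1}\nabla$, where $\eps_\delta$ is $1$ in the core and a small complex number $\delta$ in the shell. Kohn and Venkatraman proved that, under a condition on the area of the shell, this operator has a simple eigenvalue which is analytic at $\delta=0$, together with its eigenfunction. We give a one-page proof of their theorem under the same hypotheses, including Lipschitz boundaries. Splitting the test functions removes the singularity. A geometric series then solves all but one of the resulting equations. The last is a scalar equation which at $\delta=0$ reads exactly $\lambda=\lambda_0$. No asymptotic expansion, boundary operator, or theorem on the perturbation of eigenvalues is needed.
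\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns the main theorem of a 2024 article by Kohn and Venkatraman \cite{KV}, which justifies the ``geometry-invariant resonant cavities'' proposed by Liberal, Mahmoud, and Engheta \cite{LME}. The cavities in question are perfectly conducting cylinders with cross-section $\Omega\subset\RR^2$. For a time-harmonic magnetic field $(0,0,u)$ of frequency $\omega$, Maxwell's equations reduce to
\begin{equation}\label{helmholtz}
\nabla\cdot\bigl(\eps^{-1}\nabla u\bigr)+\omega^2c^{-2}u=0\ \text{ in }\Omega,
\qquad \partial_\nu u=0\ \text{ on }\partial\Omega .
\end{equation}
Here $c$ is the speed of light. The relative permittivity $\eps$ equals $\eps_D$ in a core $D$, and it takes a value $\epsenz$ close to zero in the shell $\Sigma=\Omega\setminus\overline D$. One expects $u$ to be almost constant in the shell, so that to leading order only the area of the shell affects the resonance.

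The mathematical issue is already present when the permittivities do not depend on $\omega$. With $\delta=\epsenz/\eps_D$ and $\lambda=\omega^2c^{-2}\eps_D$, problem \eqref{helmholtz} becomes
\begin{equation}\label{evp}
\nabla\cdot\bigl(\eps_\delta^{-1}\nabla u\bigr)+\lambda u=0\ \text{ in }\Omega,
\qquad \partial_\nu u=0\ \text{ on }\partial\Omega,
\end{equation}
where $\eps_\delta=1$ in $D$ and $\eps_\delta=\delta$ in $\Sigma$. The coefficient blows up as $\delta\to0$. Nevertheless, Theorem 2.1 of \cite{KV} provides a simple eigenvalue $\lambda_\delta$ and an eigenfunction $u_\delta$ that are analytic in a full complex neighborhood of $\delta=0$, starting from any positive $\lambda_0$ that is not a Dirichlet eigenvalue of $D$ and satisfies a consistency condition. Our purpose is to give a simpler proof of this result, which is restated below as Theorem \ref{main}.

The idea is as follows. Multiply the weak form of \eqref{evp} by $\delta$. For a test function that is constant in the shell, the whole equation then carries a factor $\delta$, which we cancel. The limiting eigenfunction $u_0$ is one such test function, and we put its equation aside. The other equations, together with a normalization, form a linear system that is triangular and invertible at $(\delta,\lambda)=(0,\lambda_0)$, hence uniquely solvable nearby. Substituting the solution into the equation put aside gives one scalar condition $F(\delta,\lambda)=0$. Finally, $F(0,\lambda)$ turns out to be a nonzero constant times $\lambda-\lambda_0$.

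Here is how this argument relates to earlier work.

\begin{itemize}
\item The results, their hypotheses, and the normalization are those of \cite{KV}. The proof there starts by constructing the first-order correctors. It then applies the implicit function theorem to a nonlinear map on a constrained Banach space, with an auxiliary unknown that a further calculation shows to vanish. We need none of these steps. We do keep the pattern of solving a Neumann problem in the shell and then a Dirichlet problem in the core. That pattern also underlies the power series of Fortes, Lipton, and Shipman \cite{FLS} for periodic media, whose convergence they prove by majorization.

\item Another approach is to continue the \emph{inverse} operator analytically to $\delta=0$, identify the spectrum of its limit, and invoke analytic perturbation theory \cite{Kato}. Lipton and Viator \cite{LV} do this using the spectral decomposition of a Neumann--Poincar\'e operator. The shortest version we know is due to Godin, Koralov, and Vainberg \cite{GKV}, who work with $C^{1,1}$ boundaries and place the large coefficient in the inclusion. They reduce the problem to the interface using Dirichlet-to-Neumann maps, and cancel the small parameter from the constant component of the interface equation. Our Step 1 is a variational counterpart of that cancellation. Because we apply it directly to the eigenvalue equation, we can omit the interface reduction, the study of the limiting inverse, and the perturbation theorem. These papers also prove things that we do not: \cite{LV} gives explicit radii of convergence, and \cite{GKV} covers multiple eigenvalues.

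\item Adjoining a normalization to obtain an invertible system, with a finite-dimensional equation left over, is the classical device of Lyapunov--Schmidt reduction and Grushin problems; see \cite{SZ}. Feppon, Ammari, and their collaborators use a variational form of it for subwavelength resonances of high-contrast media; see for example \cite[Section 4.2]{ABCF}. Our contribution is to arrange these known devices so that the linear system is triangular and the scalar equation is explicit at $\delta=0$.
\end{itemize}

The paper has two further sections. Section \ref{sec:evp} states and proves the theorem. Section \ref{sec:dispersion} recalls how it yields a resonance of \eqref{helmholtz} when the shell is dispersive and lossy.

\section{The problem without dispersion}\label{sec:evp}

Section \ref{subsec:prelim} fixes the setting and states the theorem. Section \ref{subsec:first} reads off the first-order terms as a consequence. The proof, in Section \ref{subsec:proof}, relies only on Section \ref{subsec:prelim}.

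\subsection{Preliminaries and the statement of the theorem}\label{subsec:prelim}

Let $\Omega$ and $D$ be bounded Lipschitz domains in $\RR^2$ such that $\overline D\subset\Omega$ and $\Sigma=\Omega\setminus\overline D$ is connected. This includes the setting of \cite{KV}; in particular, $\Omega$ may have holes. Functions are complex-valued, and all forms are bilinear, with no complex conjugation. Define the symmetric form
\[
q_\lambda(u,v)=\int_D\nabla u\cdot\nabla v\,dx-\lambda\int_\Omega uv\,dx .
\]
For $\delta\ne0$, a solution of \eqref{evp} is a function $u\in H^1(\Omega)$ such that
\begin{equation}\label{weak}
\int_\Sigma\nabla u\cdot\nabla v\,dx+\delta\,q_\lambda(u,v)=0
\qquad\text{for all }v\in H^1(\Omega).
\end{equation}
This is the usual weak formulation multiplied by $\delta$. It encodes both the Neumann condition on $\partial\Omega$ and the transmission conditions on $\partial D$.

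\subsubsection{Standard facts}

Write $W=\{w\in H^1(\Sigma):\int_\Sigma w\,dx=0\}$, let $W'$ be its dual, and extend elements of $H^1_0(D)$ by zero to $\Omega$. We use three textbook facts about Lipschitz domains (see e.g.\ \cite{McL}). None of them involves $\delta$.

\begin{itemize}
\item[(E)] \emph{Extension.} There is a bounded linear extension map $w\mapsto\widetilde w$ from $H^1(\Sigma)$ to $H^1(\Omega)$. An element of $H^1(\Omega)$ vanishes in $\Sigma$ if and only if it lies in $H^1_0(D)$.

\item[(N)] \emph{The Neumann problem.} For each $p\in W'$ there is exactly one $f\in W$ with $\int_\Sigma\nabla f\cdot\nabla w\,dx=p(w)$ for all $w\in W$. (This is Poincar\'e's inequality and the Riesz representation theorem.)

\item[(D)] \emph{The Dirichlet problem.} If $\lambda_0$ is not a Dirichlet eigenvalue of $-\Delta$ in $D$, then for each $r\in H^{-1}(D)$ there is exactly one $g\in H^1_0(D)$ with $q_{\lambda_0}(g,z)=r(z)$ for all $z\in H^1_0(D)$. (This is the Fredholm alternative.)
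\end{itemize}

We also use the scalar implicit function theorem: if $F$ is analytic near $(a,b)\in\CC^2$, with $F(a,b)=0$ and $\partial_2F(a,b)\neq0$, then in a suitable small bidisc centered at $(a,b)$ the zero set of $F$ is the graph of an analytic function of the first variable.

\subsubsection{The function $u_0$ and the consistency condition}

Suppose that $\lambda_0>0$ is not a Dirichlet eigenvalue of $-\Delta$ in $D$. By (D) there is a unique $\psi\in H^1(D)$ with $-\Delta\psi=\lambda_0\psi$ in $D$ and $\psi=1$ on $\partial D$. It is real-valued, by uniqueness. (It is called $\psi_{d,\lambda_0}$ in \cite{KV}.) Set
\[
u_0=\begin{cases}1&\text{in }\Sigma,\\ \psi&\text{in }D,\end{cases}
\qquad\qquad M=\int_\Omega u_0^2\,dx>0 .
\]
The \emph{consistency condition} is
\begin{equation}\label{consistency}
|\Sigma|+\int_D\psi\,dx=0 .
\end{equation}
It gives $q_{\lambda_0}(1,u_0)=0$, while the equation for $\psi$ gives $q_{\lambda_0}(z,u_0)=0$ for all $z\in H^1_0(D)$. By (E), these combine to
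\begin{equation}\label{key}
q_{\lambda_0}(v,u_0)=0\qquad\text{whenever $v\in H^1(\Omega)$ is constant in $\Sigma$.}
\end{equation}

\subsubsection{The theorem on analyticity}

\begin{theorem}[{\cite[Theorem 2.1]{KV}}]\label{main}
Suppose that $\lambda_0>0$ is not a Dirichlet eigenvalue of $-\Delta$ in $D$ and satisfies \eqref{consistency}. Then on some complex disc $|\delta|<\rho$ there are analytic maps $\delta\mapsto\lambda_\delta\in\CC$ and $\delta\mapsto u_\delta\in H^1(\Omega)$, equal to $\lambda_0$ and $u_0$ at $\delta=0$ and normalized by
\begin{equation}\label{normalization}
\int_\Omega u_\delta u_0\,dx=M,
\end{equation}
with the following property. For $0<|\delta|<\rho$, the number $\lambda_\delta$ is a simple eigenvalue of \eqref{evp}: its eigenspace is spanned by $u_\delta$.
\end{theorem}

\subsection{The first-order terms}\label{subsec:first}

Granting the theorem, write $\lambda_\delta=\lambda_0+\delta\lambda_1+\cdots$ and $u_\delta=u_0+\delta u_1+\cdots$. The applications in \cite{KV} rest on the following formula for $\lambda_1$. We need it only in Section \ref{sec:dispersion}, so the reader may go straight to Section \ref{subsec:proof}.

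\begin{corollary}\label{cor:first}
Let $\nu_D$ be the outward normal of $D$. The function $\phi_1=u_1|_\Sigma$ is a weak solution of
\begin{equation}\label{phi1}
-\Delta\phi_1=\lambda_0\ \text{ in }\Sigma,\qquad
\partial_\nu\phi_1=0\ \text{ on }\partial\Omega,\qquad
\partial_{\nu_D}\phi_1=\partial_{\nu_D}\psi\ \text{ on }\partial D,
\end{equation}
and $\lambda_1=-M^{-1}\int_\Sigma|\nabla\phi_1|^2\,dx<0$.
\end{corollary}

\begin{proof}
The coefficient of $\delta$ in \eqref{weak} gives
\begin{equation}\label{order-one}
\int_\Sigma\nabla u_1\cdot\nabla v\,dx+q_{\lambda_0}(u_0,v)=0\qquad\text{for all }v\in H^1(\Omega).
\end{equation}
By Green's formula in $D$, this is the weak form of \eqref{phi1}. Taking $v=u_0$ in \eqref{weak} gives $q_{\lambda_\delta}(u_\delta,u_0)=0$, and the coefficient of $\delta$ here gives $q_{\lambda_0}(u_1,u_0)=M\lambda_1$. Since $u_0$ and $\lambda_0$ are real, \eqref{order-one} with $v=\overline{u_1}$ now reads $\int_\Sigma|\nabla\phi_1|^2\,dx+M\overline{\lambda_1}=0$. The integral is positive because $\Delta\phi_1\ne0$.
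\end{proof}

\subsection{The proof of Theorem \ref{main}}\label{subsec:proof}

\begin{proof}
There are three steps.
\medskip

\noindent{\sc Step 1:} \emph{Splitting the test functions.} Every $v\in H^1(\Omega)$ can be written uniquely as
\begin{equation}\label{split}
v=\widetilde w+z+tu_0,\qquad w\in W,\quad z\in H^1_0(D),\quad t\in\CC .
\end{equation}
Indeed, $t$ must be the mean of $v$ over $\Sigma$ and $w$ must be $v|_\Sigma-t$; the remainder vanishes in $\Sigma$, so it lies in $H^1_0(D)$ by (E). It therefore suffices to test \eqref{weak} with $\widetilde w$, $z$, and $u_0$. The last two have zero gradient in $\Sigma$, so for them we can divide by $\delta$. Thus, for $\delta\neq0$, problem \eqref{weak} is equivalent to
\begin{align}
\int_\Sigma\nabla u\cdot\nabla w\,dx+\delta\,q_\lambda(u,\widetilde w)&=0\qquad\text{for all }w\in W,\label{eq-shell}\\
q_\lambda(u,z)&=0\qquad\text{for all }z\in H^1_0(D),\label{eq-core}\\
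q_\lambda(u,u_0)&=0.\label{eq-scalar}
\end{align}
From now on we consider this system for $\delta=0$ as well.
\medskip

\noindent{\sc Step 2:} \emph{Solving the first two equations.} Define a bounded linear operator
\[
L_{\delta,\lambda}:H^1(\Omega)\to W'\times H^{-1}(D)\times\CC
\]
by letting the components of $L_{\delta,\lambda}u$ be the left side of \eqref{eq-shell}, the left side of \eqref{eq-core}, and $\int_\Omega uu_0\,dx$. We claim that $L:=L_{0,\lambda_0}$ is bijective. Decompose $u=\widetilde f+g+tu_0$ as in \eqref{split}. In view of \eqref{key}, the equation $Lu=(p,r,s)$ is the triangular system
\begin{align*}
\int_\Sigma\nabla f\cdot\nabla w\,dx&=p(w)&&\text{for all }w\in W,\\
q_{\lambda_0}(g,z)&=r(z)-q_{\lambda_0}(\widetilde f,z)&&\text{for all }z\in H^1_0(D),\\
Mt&=s-\int_\Omega(\widetilde f+g)\,u_0\,dx .
\end{align*}
The first line has a unique solution $f$ by (N), the second then has a unique solution $g$ by (D), and the third gives $t$. This proves the claim, and $L^{-1}$ is bounded by the open mapping theorem.

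Since $L_{\delta,\lambda}$ is a polynomial in $(\delta,\lambda)$, the geometric series
\[
L_{\delta,\lambda}^{-1}=\sum_{k=0}^\infty\bigl(I-L^{-1}L_{\delta,\lambda}\bigr)^kL^{-1}
\]
converges uniformly in a neighborhood of $(0,\lambda_0)$ and is analytic there. In this neighborhood, put
\[
U(\delta,\lambda)=L_{\delta,\lambda}^{-1}(0,0,M).
\]
Then $U(0,\lambda_0)=u_0$, and $\int_\Omega Uu_0\,dx=M$, so $U\ne0$. Equations \eqref{eq-shell}--\eqref{eq-core} say that $L_{\delta,\lambda}u$ is a multiple of $(0,0,M)$. Their solutions are therefore exactly the multiples of $U(\delta,\lambda)$.
\medskip

\noindent{\sc Step 3:} \emph{Solving the last equation.} Consider the analytic scalar function
\[
F(\delta,\lambda)=q_\lambda\bigl(U(\delta,\lambda),u_0\bigr)
=q_{\lambda_0}\bigl(U(\delta,\lambda),u_0\bigr)-M(\lambda-\lambda_0).
\]
By Steps 1 and 2, for $(\delta,\lambda)$ near $(0,\lambda_0)$ with $\delta\neq0$, the number $\lambda$ is an eigenvalue of \eqref{evp} if and only if $F(\delta,\lambda)=0$, and then its eigenspace is spanned by $U(\delta,\lambda)$.

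When $\delta=0$, equation \eqref{eq-shell} and the uniqueness in (N) show that $U(0,\lambda)$ is constant in $\Sigma$. Hence \eqref{key} gives
\[
F(0,\lambda)=-M(\lambda-\lambda_0).
\]
As $M\neq0$, the zero set of $F$ near $(0,\lambda_0)$ is the graph of an analytic function $\delta\mapsto\lambda_\delta$. This function and $u_\delta=U(\delta,\lambda_\delta)$ have all the stated properties.
\end{proof}

\begin{remark}
In \cite{KV}, analyticity holds in norms that also control the Laplacian in $L^2(D)$ and $L^2(\Sigma)$. This follows from Theorem \ref{main}, since $-\Delta u_\delta$ equals $\lambda_\delta u_\delta$ in $D$ and $\delta\lambda_\delta u_\delta$ in $\Sigma$, and both expressions are analytic with values in $L^2$.
\end{remark}

\begin{remark}
The proof works unchanged in $\RR^n$. It also shows that, for small $\delta\ne0$, a fixed disc about $\lambda_0$ contains no eigenvalue other than $\lambda_\delta$. Moreover, $\lambda_\delta$ is algebraically simple. Indeed, a Jordan chain would give $y\in H^1(\Omega)$ with
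\[
\int_\Omega\bigl(\eps_\delta^{-1}\nabla y\cdot\nabla v-\lambda_\delta yv\bigr)\,dx=\int_\Omega u_\delta v\,dx
\qquad\text{for all }v\in H^1(\Omega).
\]
For $v=u_\delta$ the left side vanishes, whereas the right side is close to $M$ when $\delta$ is small.
\end{remark}

\section{Including dispersion and loss}\label{sec:dispersion}

For completeness we return to \eqref{helmholtz} and recover Theorem 3.1 of \cite{KV}. The deduction is essentially the one given there. Let the shell obey the Lorentz model
\[
\epsenz(\omega,\gamma)=\eps_\infty\Bigl(1+\frac{\omega_p^2}{\omega_0^2-\omega^2-i\omega\gamma}\Bigr),
\qquad \eps_\infty,\omega_p>0,\quad\omega_0\ge0,
\]
with loss parameter $\gamma$. This function vanishes at $(\omega_*,0)$, where $\omega_*=(\omega_0^2+\omega_p^2)^{1/2}$. At that point $\partial_\omega\epsenz=a_1$ and $\partial_\gamma\epsenz=ia_2$, with $a_1=2a_2=2\eps_\infty\omega_*/\omega_p^2>0$. Assume that $\eps_D(\omega)$ is analytic near $\omega_*$, that $\eps_D(\omega_*)>0$, and that $a_3:=(\omega^2\eps_D)'(\omega_*)>0$.

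\begin{corollary}
Suppose that $\lambda_0=\omega_*^2c^{-2}\eps_D(\omega_*)$ satisfies the hypotheses of Theorem \ref{main}. Then there is a function $\omega(\gamma)$, analytic near $0$ with $\omega(0)=\omega_*$, such that for small $\gamma\neq0$ the solution space of \eqref{helmholtz} at frequency $\omega(\gamma)$ is one-dimensional. Moreover,
\begin{equation}\label{omega-prime}
\omega'(0)=\frac{-ia_2}{a_1+a_3c^{-2}\eps_D(\omega_*)|\lambda_1|^{-1}} .
\end{equation}
\end{corollary}

\begin{proof}
Let $\delta(\omega,\gamma)=\epsenz(\omega,\gamma)/\eps_D(\omega)$ and $G(\omega,\gamma)=\lambda_{\delta(\omega,\gamma)}-\omega^2c^{-2}\eps_D(\omega)$. The function $G$ is analytic near $(\omega_*,0)$ and vanishes at that point. There, since $\lambda_1<0$ by Corollary \ref{cor:first},
\[
\partial_\omega G=\frac{\lambda_1a_1}{\eps_D(\omega_*)}-\frac{a_3}{c^2}<0,
\qquad
\partial_\gamma G=\frac{i\lambda_1a_2}{\eps_D(\omega_*)} .
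\]
So $G=0$ defines an analytic function $\omega(\gamma)$, and $\omega'(0)=-\partial_\gamma G/\partial_\omega G$ is given by \eqref{omega-prime}. That formula shows that $a_1\omega'(0)+ia_2\ne0$. Hence $\delta=\delta(\omega(\gamma),\gamma)$ is small and nonzero for small $\gamma\ne0$. For such $\gamma$, problem \eqref{helmholtz} is \eqref{evp} with $\lambda=\lambda_\delta$, and its solutions are the multiples of $u_\delta$.
\end{proof}

\end{document}
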